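\documentclass[runningheads,12pt]{llncs}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\mult}{mult}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A robust dG-IETI-DP method for non-matching patches in any dimension, with sharp condition number bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A robust dG-IETI-DP method in any dimension}
\institute{}
\maketitle

\begin{abstract}
We construct and analyse a discontinuous Galerkin dual-primal isogeometric tearing and interconnecting (dG-IETI-DP) method for diffusion problems in any dimension $d\ge2$. Face averages are the only primal variables, and the preconditioner solves one Robin problem per interface. For an interior penalty scheme with suitably weighted fluxes, we prove the condition number bound $C(1+\log p+\log(H/h))^2$. The constant is independent of the degrees and the smoothness of the splines, of jumps of the diffusion coefficient, of the ratio of neighbouring meshsizes and of the anisotropy of the grids. Neither the grids nor the parametrizations have to match. For an arbitrary stable penalty, we obtain a bound that is explicit in the penalty, and we show that no preconditioner acting interface by interface does better. We also prove that, in three dimensions, the usual scaled Dirichlet method loses both a factor $p$ and the ratio of the meshsizes.
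\end{abstract}

\section{Introduction}

Isogeometric analysis (IgA) \cite{HCB} discretizes partial differential equations with the splines that describe the geometry. A realistic domain consists of many \emph{patches}, each with its own parametrization and its own tensor-product spline space. These spaces rarely fit together, especially in three dimensions. A common remedy is to couple the patches by a discontinuous Galerkin (dG) method \cite{LT}. One then wants a solver whose convergence does not suffer from the differences between neighbouring patches, or from a high spline degree $p$.

The IETI-DP method \cite{KPJT} carries FETI-DP \cite{TW} over to IgA. Its dG version, dG-IETI-DP, is due to Hofer and Langer \cite{HL}. It uses the artificial interfaces that Dryja, Galvis and Sarkis introduced for low-order finite elements \cite{DGS,DS}. Hofer \cite{H} proved a bound $C(1+\log(H/h))^2$ in two dimensions for a constant diffusion coefficient. His constant depends on $p$, on the penalty parameter and on the ratio of neighbouring meshsizes. He left open the three-dimensional case, jumping coefficients and the role of these parameters, and he reported a linear growth in $p$ in three-dimensional experiments. Schneckenleitner and Takacs \cite{ST1,ST2} obtained the bound $Cp(1+\log p+\log(H/h))^2$, again in two dimensions and for quasi-uniform grids. If only edge averages are primal, their dG bound also contains the penalty parameter and the ratio of the meshsizes. For T-junctions and inexact local solvers we refer to \cite{ST4,MSSTT}, and for three-dimensional experiments with conforming patches to \cite{ST3}. We know of no published bound for dG-IETI-DP in three dimensions.

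For other discretizations, face constraints are known to be sufficient. This holds for mortar finite elements \cite{Kim} and for elementwise dG and hybridized methods on a single mesh \cite{DD,TuW}. A polylogarithmic $hp$-bound for Nitsche coupling in two dimensions is given in \cite{AABP}. Small problems on pairs of subdomains are the basis of deluxe scaling \cite{BPSWZ,DGS2}. Our preconditioner draws on these ideas.

The purpose of this paper is to give a dG-IETI-DP method, and a sharp theory for it, in every dimension. We keep the local spaces of \cite{HL}, take only face averages as primal variables, and replace the scaled Dirichlet preconditioner by a \emph{face Robin preconditioner}. Let $L\le C(1+\log p+\log(H/h))$ be the logarithm defined in \eqref{eq:rhoL}, and let $\rho\ge1$ measure by how much the penalty exceeds the natural scale of the adjacent patches. We prove the following.
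\begin{enumerate}
\item For every admissible symmetric interior penalty scheme, the condition number is at most $CL(L+\rho)$ (Theorem~\ref{thm:main}). Degrees and knots may differ between patches and between directions, grids may be graded, and the coefficient may jump arbitrarily.
\item An explicit choice of flux weights and penalties is stable with bounded $\rho$. It gives the bound $CL^2$ (Corollary~\ref{cor:main}).
\item The order $L(L+\rho)$ cannot be improved by any preconditioner that is block diagonal with respect to the interfaces (Theorem~\ref{thm:sharp}).
\item In three dimensions, the method of \cite{HL} with the usual penalty has a condition number of at least $cp(1+h_k/h_\ell)$, even with vertex, edge and face constraints (Theorem~\ref{thm:dirichlet}). So the growth in $p$ reported in \cite{H} is a genuine feature of that method.
\end{enumerate}
The proof needs no interpolation between non-matching spaces and no spline approximation theory. It rests on one univariate fact: a spline space contains boundary layers of every width down to the reciprocal of its trace constant.

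Our model problem is posed on a bounded Lipschitz domain $\Omega\subset\mathbb{R}^d$, $d\ge2$:
\begin{equation}\label{eq:model}
-\mdiv(\alpha\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad \alpha\,\partial_nu=g_N\ \text{ on }\Gamma_N .
\end{equation}
The data are square integrable, and $\alpha$ equals a constant $\alpha_k>0$ on the $k$-th patch. We write $\|\cdot\|_X$ and $(\cdot,\cdot)_X$ for the norm and the inner product of $L^2(X)$, and we omit $X$ when it is the domain of the function.

Section~\ref{sec:dg} describes the discretization and Section~\ref{sec:ieti} the solver. Section~\ref{sec:prelim} contains the results on splines. The upper and lower bounds are proved in Section~\ref{sec:cond}, and Section~\ref{sec:concl} concludes.

\section{Discontinuous Galerkin coupling of spline patches}\label{sec:dg}

Let $S$ be a space of splines of degree $p\ge1$ on $[0,1]$ whose interior knots have multiplicity at most $p$. We list its positive knots as $0<\xi_1\le\dots\le\xi_M=1$. Each knot $\xi$ is repeated according to its multiplicity $\mult(\xi)$, and $\mult(1)=p+1$. Then $S$ is spanned by the truncated powers $(\xi-x)_+^{p-i}$ with $0\le i<\mult(\xi)$. We set
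\begin{equation}\label{eq:K}
K(S):=(p+1)\sum_{j=1}^{p+1}\frac1{\xi_j},\qquad\text{so that}\qquad (p+1)^2\le K(S)\le\frac{(p+1)^2}{\xi_1}.
\end{equation}
We will see that $K(S)$ is, up to an absolute factor, the best constant in the trace inequality at $x=0$. The corresponding number at $x=1$ is defined by reflecting $S$. On a uniform grid of size $h\le1/(p+1)$, $K(S)$ is of order $p^2/h$ for $C^0$ splines and of order $p\log(p+1)/h$ for $C^{p-1}$ splines.

The domain is the union of non-overlapping patches $\Omega_k=G_k(\hat\Omega)$, $k=1,\dots,N$, with $\hat\Omega=(0,1)^d$. The \emph{faces} of $\Omega_k$ are the images of the $2d$ faces of $\hat\Omega$.

\begin{assumption}\label{ass:geo}
The maps $G_k$ are bi-Lipschitz and piecewise smooth. There are patch sizes $H_k>0$ with $|\nabla G_k|\le C_GH_k$ and $|(\nabla G_k)^{-1}|\le C_G/H_k$. Every face lies in $\Gamma_D$, lies in $\Gamma_N$, or is an \emph{interface}, that is, also a face of exactly one other patch. There is at least one Dirichlet face, and any two patches are joined by a chain of interfaces.
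\end{assumption}

On $\Omega_k$ we use the space $V_k=\{\hat v\circ G_k^{-1}:\hat v\in S_{k,1}\otimes\dots\otimes S_{k,d}\}$, and we put $V_h=\prod_kV_k$. The univariate spaces $S_{k,\iota}$ are unrelated to each other.

\begin{assumption}\label{ass:knots}
There is $\gamma\ge4$ such that $\xi_{j+1}\le\gamma\,\xi_j$ for all $j$, for every space $S_{k,\iota}$ and for its reflection.
\end{assumption}

This holds whenever neighbouring knot spans have comparable lengths. In particular, it covers quasi-uniform, algebraically graded and geometrically graded grids, with any multiplicities. From now on, $C$ and $c$ denote positive constants that depend only on $d$, $C_G$ and $\gamma$.

Let $\cI$ be the set of all interfaces and $\cI_k$ the set of interfaces of $\Omega_k$. Let $\cF_k$ consist of $\cI_k$ and the Dirichlet faces of $\Omega_k$. For each $F\in\cI$ we denote the two adjacent patches by $\Omega_k$ and $\Omega_\ell$. For a face $F$ of $\Omega_k$, let $K_{k,F}$ be the number \eqref{eq:K} of the univariate space transversal to $F$, taken at the endpoint that belongs to $F$. We put
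\[
\tau_{k,F}:=\alpha_kK_{k,F}/H_k .
\]

For $F\in\cF_k$ we choose a weight $\omega_{k,F}\ge0$ and a penalty $\sigma_{k,F}>0$. On an interface we require $\omega_{k,F}+\omega_{\ell,F}=1$ and put $\sigma_F=\sigma_{k,F}+\sigma_{\ell,F}$. On a Dirichlet face, $\omega_{k,F}=1$ and $\sigma_F=\sigma_{k,F}$. The local forms act on a function $u_k\in V_k$ together with exterior values $u_{k,F}\in L^2(F)$, $F\in\cI_k$. On Dirichlet faces we set $u_{k,F}=0$. The symmetric form $a_k$ and the local dG energy $D_k$ are given by
\begin{align*}
D_k(u)&:=\alpha_k\|\nabla u_k\|^2+\sum_{F\in\cF_k}\sigma_{k,F}\|u_k-u_{k,F}\|_F^2,\\
a_k(u,u)&:=D_k(u)-2\sum_{F\in\cF_k}\omega_{k,F}\,\alpha_k\,(\partial_nu_k,\,u_k-u_{k,F})_F,
\end{align*}
where $n$ is the outer normal of $\Omega_k$. For $u\in V_h$ we take $u_{k,F}=u_\ell|_F$. The discrete problem is to find $u\in V_h$ with
\begin{equation}\label{eq:dg}
\sum_ka_k(u,v)=(f,v)_\Omega+(g_N,v)_{\Gamma_N}\qquad\text{for all }v\in V_h .
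\end{equation}
This is the symmetric interior penalty method, with weakly imposed Dirichlet conditions. It is consistent with \eqref{eq:model} because the two weights of an interface add up to one.

\begin{lemma}\label{lem:stab}
There is $\delta_0\ge2$, depending only on $d$ and $C_G$, such that the condition
\begin{equation}\label{eq:adm}
\sigma_{k,F}\ge\delta_0\,\omega_{k,F}^2\,\tau_{k,F}\qquad\text{for all }k\text{ and }F\in\cF_k
\end{equation}
implies $\frac12D_k(u)\le a_k(u,u)\le\frac32D_k(u)$ for all $u_k\in V_k$ and all exterior values.
\end{lemma}

The proof is given after Lemma~\ref{lem:trace}. We call a scheme \emph{admissible} if it satisfies \eqref{eq:adm}, and we assume this throughout. Our bounds depend on the two numbers
\begin{equation}\label{eq:rhoL}
\rho:=\max_k\max_{F\in\cF_k}\frac{\sigma_F}{\tau_{k,F}},\qquad L:=1+\max_k\max_{F\in\cI_k}\log K_{k,F}.
\end{equation}
A Dirichlet face shows that $\rho\ge\delta_0$. Let $p$ be the largest degree, and let $h/H$ be the smallest parametric thickness of a layer of elements adjacent to an interface. Then \eqref{eq:K} gives $L\le1+2\log(p+1)+\log(H/h)$.

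Two schemes are of particular interest. The \emph{classical scheme} of \cite{HL,H} uses quasi-uniform grids of sizes $h_k$. On interfaces it takes $\omega_{k,F}=\frac12$ and $\sigma_{k,F}=\delta\alpha_kp^2/h_{k\ell}$, where $h_{k\ell}$ is the harmonic mean of $h_k$ and $h_\ell$. Here we have separated the factor $p^2$ from $\delta$. For this scheme, $\rho$ grows with the ratios of the meshsizes and of the coefficients and, for smooth splines, with $p$. The \emph{balanced scheme} takes $\delta\ge\delta_0$, $\sigma_F=\delta\tau_{k,F}$ on Dirichlet faces, and
\begin{equation}\label{eq:bal}
\omega_{k,F}=\frac{\tau_{\ell,F}}{\tau_{k,F}+\tau_{\ell,F}},\qquad
\sigma_{k,F}=\sigma_{\ell,F}=\delta\,\frac{\tau_{k,F}\,\tau_{\ell,F}}{\tau_{k,F}+\tau_{\ell,F}}
\end{equation}
on interfaces. Since $\sigma_{k,F}=\delta\omega_{k,F}\tau_{k,F}$, it is admissible and has $\rho\le2\delta$. Weights of this type are well known, see \cite{ESZ,AHD,DG}. What is specific to \eqref{eq:bal} is the use of the sharp constant \eqref{eq:K}.

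\section{IETI-DP with face constraints}\label{sec:ieti}

\subsection{Local spaces and jumps}

Let $T_{k,F}=\{v|_F:v\in V_k\}$. As in \cite{DGS,HL}, every patch stores a copy of the traces of its neighbours:
\[
W_k:=V_k\times\prod_{F\in\cI_k}T_{\ell,F},\qquad W:=\prod_kW_k .
\]
An element $w\in W$ has components $w_k\in V_k$ and $w_{k,F}\in T_{\ell,F}$. On $W$ we consider $a=\sum_ka_k$ and $D=\sum_kD_k$. The jump operator compares each trace with its copy:
\[
B:W\to Y:=\prod_{F\in\cI}(T_{k,F}\times T_{\ell,F}),\qquad (Bw)_{k,F}:=w_k|_F-w_{\ell,F}.
\]
Its kernel can be identified with $V_h$, and on the kernel $a$ is the form in \eqref{eq:dg}.

Given $j\in Y$, the components $w_k$ of a solution of $Bw=j$ can be chosen freely, and they determine the copies. For such a solution,
\begin{equation}\label{eq:D}
D(w)=\sum_k\alpha_k\|\nabla w_k\|^2+\sum_{F\in\cI}\pi_F(w_k-w_\ell;j)+\sum_{F\subset\Gamma_D}\sigma_F\|w_k\|_F^2,
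\end{equation}
where
\[
\pi_F(e;j):=\sigma_{k,F}\|e+j_{\ell,F}\|_F^2+\sigma_{\ell,F}\|e-j_{k,F}\|_F^2 .
\]

\subsection{Primal variables and the dual problem}

The primal variables are the averages of the two traces on each interface. Thus we define
\[
Y_0:=\Bigl\{j\in Y:\int_Fj_{k,F}=\int_Fj_{\ell,F}=0\ \text{ for all }F\in\cI\Bigr\},\qquad \widetilde W:=B^{-1}(Y_0).
\]
If $w\in\widetilde W$ and $D(w)=0$, then each $w_k$ is constant and equal to its exterior values. The primal constraints make these constants agree, and a Dirichlet face makes them vanish. By Lemma~\ref{lem:stab}, $a$ therefore defines a positive definite operator $\widetilde A$ on $\widetilde W$.

The restriction $\widetilde B:\widetilde W\to Y_0$ of $B$ is onto. Enforcing $\widetilde Bw=0$ by a multiplier $\lambda\in Y_0^*$ and eliminating $w$ turns \eqref{eq:dg} into a system for $\lambda$ with the operator
\[
\sF:=\widetilde B\widetilde A^{-1}\widetilde B^T:Y_0^*\to Y_0 .
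\]
As usual, applying $\sF$ requires independent patch solves and one coarse solve. The Lagrange multiplier rule gives
\[
\langle\sF^{-1}j,j\rangle=\cE(j):=\min\{a(w,w):w\in W,\ Bw=j\},\qquad j\in Y_0 .
\]
Hence, for a symmetric positive definite preconditioner $\sM^{-1}:Y_0\to Y_0^*$, the extreme eigenvalues of $\sM^{-1}\sF$ are the extreme values of
\begin{equation}\label{eq:rayleigh}
\langle\sM^{-1}j,j\rangle/\cE(j),\qquad 0\ne j\in Y_0 .
\end{equation}
Further primal variables, such as vertex values or edge averages, replace $Y_0$ by a subspace.

\subsection{The face Robin preconditioner}

For $F\in\cI_k$ and $z\in V_k$, let
\[
r_{k,F}(z):=\alpha_k\|\nabla z\|^2+\sum_{E\in\cF_k\setminus\{F\}}\sigma_E\|z\|_E^2 .
\]
This is the energy of a patch problem with Robin conditions on the other penalized faces.

\begin{definition}\label{def:prec}
The face Robin preconditioner is given by $\langle\sM_R^{-1}j,j\rangle:=\sum_{F\in\cI}m_F(j)$, where
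\[
m_F(j):=\min_{z_k\in V_k,\ z_\ell\in V_\ell}\ r_{k,F}(z_k)+r_{\ell,F}(z_\ell)+\pi_F(z_k-z_\ell;j).
\]
\end{definition}

The quadratic form $m_F$ depends only on $(j_{k,F},j_{\ell,F})$. To apply it, one computes the minimizer, puts $e=z_k-z_\ell$ on $F$, and returns the functionals $\sigma_{\ell,F}(j_{k,F}-e,\cdot)_F$ and $\sigma_{k,F}(j_{\ell,F}+e,\cdot)_F$. The minimizer is unique because one of the two patches has another penalized face. No scaling matrix is needed, and edges and vertices receive no special treatment.

\section{Preliminary results}\label{sec:prelim}

We begin with a single univariate space $S$ and write $K=K(S)$. The first lemma improves on the elementwise bound of order $p^2/\xi_1$, cf.\ \cite{EH}. It does not need Assumption~\ref{ass:knots}.

\begin{lemma}\label{lem:trace}
Every $v\in S$ satisfies $v(0)^2\le4K\|v\|^2$ and $v'(0)^2\le4K\|v'\|^2$.
\end{lemma}

\begin{proof}
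Put $\xi_*=\xi_{p+1}$. Let $g$ be $v$ or $v'$ on $[0,\xi_*)$, extended by zero to $[0,\infty)$, and let $r=p$ or $r=p-1$ accordingly. Then $g$ is a combination of the functions $(\xi-x)_+^{r-i}$, where either $\xi<\xi_*$ is a positive knot and $i<\mult(\xi)$, or $\xi=\xi_*$ and $i\le r$. List the numbers $1/\xi$, once for each such pair $(\xi,i)$, as $\lambda_1,\dots,\lambda_n$. Then
\[
\sum_{j=1}^n\lambda_j\le\sum_{j=1}^p\frac1{\xi_j}+\frac{p+1}{\xi_{p+1}}\le\frac{2K}{p+1}.
\]
We average dilations of $g$ with respect to a gamma distribution:
\[
\tilde g(x):=\frac1{r!}\int_0^\infty g(x/t)\,t^re^{-t}\,dt .
\]
We have $\tilde g(0)=g(0)$. The distribution has mean $r+1$, and $\|g(\cdot/t)\|=t^{1/2}\|g\|$. So the inequalities of Minkowski and Jensen give $\|\tilde g\|^2\le(r+1)\|g\|^2$ in $L^2(0,\infty)$.

The substitution $t=s+x/\xi$ shows that the transform of $(\xi-x)_+^{r-i}$ is $e^{-x/\xi}$ times a polynomial of degree $i$. Thus $\tilde g$ lies in the $n$-dimensional space spanned by the corresponding functions $x^ie^{-x/\xi}$. This space has the classical orthonormal basis with the Laplace transforms
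\[
\frac{\sqrt{2\lambda_j}}{s+\lambda_j}\prod_{i<j}\frac{s-\lambda_i}{s+\lambda_i},\qquad j=1,\dots,n
\]
(the M\"untz--Legendre functions \cite[Sect.~3.4]{BE}; orthonormality follows from Plancherel's and Cauchy's theorems). The $j$-th basis function has the value $\sqrt{2\lambda_j}$ at $0$. By the Cauchy--Schwarz inequality,
\[
g(0)^2\le2\Bigl(\sum_j\lambda_j\Bigr)\|\tilde g\|^2\le4K\|g\|^2 . \tag*{\qed}
\]
\end{proof}

\begin{proof}[of Lemma~\ref{lem:stab}]
We apply Lemma~\ref{lem:trace} in the transversal variable to each partial derivative of $u_k\circ G_k$. By Assumption~\ref{ass:geo}, this gives $\alpha_k\|\nabla u_k\|_F^2\le C_T\tau_{k,F}\|\nabla u_k\|^2$, with $C_T\ge1$ depending only on $d$ and $C_G$. With $b=u_k-u_{k,F}$, we obtain
\[
2\omega_{k,F}\alpha_k|(\partial_nu_k,b)_F|\le\frac{\alpha_k}{4d}\|\nabla u_k\|^2+4dC_T\,\omega_{k,F}^2\tau_{k,F}\|b\|_F^2 .
\]
Summing over at most $2d$ faces proves the lemma with $\delta_0=8dC_T$. \qed
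\end{proof}

Next we construct boundary layers. Any selection of at most $p$ knots yields one.

\begin{lemma}\label{lem:layer}
Let $1\le n\le p$, and let $\eta_1,\dots,\eta_n$ be a subsequence of $\xi_1,\dots,\xi_M$. Put $s=p\sum_j1/\eta_j$. Then there is $\varphi\in S$ with
\begin{equation}\label{eq:layer}
\varphi(0)=1,\qquad\varphi(1)=0,\qquad\|\varphi\|^2\le1/s,\qquad\|\varphi'\|^2\le2s .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda_j=1/\eta_j\ge1$ and $A=\sum_j\lambda_j$. We define $\varphi$ as a divided difference in the variable $\lambda$:
\[
\varphi(x):=A^{-1}\,[\lambda_1,\dots,\lambda_n]_\lambda\ \lambda^n(1-\lambda x)_+^p .
\]
It is a combination of derivatives with respect to $\lambda$ of order $i<\mult(\xi)$ at the points $\lambda=1/\xi$. Each of them is $(\xi-x)_+^{p-i}$ times a polynomial of degree at most $i$. Hence $\varphi\in S$.

Let $m=n-1$. For $a\in\{1,2\}$, an integer $r\ge m$ and $0\le u<1$, put
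\[
Q_{a,r}(u):=\frac{u^{-a}}{m!}\,\partial_u^m\bigl[u^{m+a}(1-u)^r\bigr]=\sum_{i=0}^r(-1)^i\binom ri\binom{m+a+i}{m}u^i ,
\]
and let $Q_{a,r}(u)=0$ for $u\ge1$. The sum shows that $Q_{1,p}(0)=n$ and $Q_{1,p}'=-pQ_{2,p-1}$. The function $Q_{1,p}$ is continuous at $u=1$ because $p>m$.

On $[0,1)$ we have $Q_{a,r}=(1-u)^{r-m}P$, with a (Jacobi) polynomial $P$ of degree at most $m$. It satisfies
\[
P(0)=\binom{m+a}m,\qquad P'(0)=-r\binom{m+a+1}m+(r-m)\binom{m+a}m\le0 .
\]
For $0\le i\le m$, we integrate by parts $m$ times. All boundary terms vanish, and we get
\[
\int_0^1u^iQ_{a,r}\,du=\begin{cases}\binom{m+a-i-1}{m}\int_0^1u^i(1-u)^r\,du,&i<a,\\[2pt] 0,&i\ge a.\end{cases}
\]
Since $Q_{a,r}^2\le PQ_{a,r}$ on $[0,1)$, it follows that $\|Q_{a,r}\|^2\le P(0)\int_0^1Q_{a,r}\,du$. In particular,
\begin{equation}\label{eq:Q}
\|Q_{1,p}\|^2\le\frac n{p+1},\qquad\|Q_{2,p-1}\|^2\le\binom{n+1}2\frac np\le\frac{n^3}p .
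\end{equation}

Let $(t_1,\dots,t_n)$ be uniformly distributed on the simplex $t_j\ge0$, $\sum_jt_j=1$, and let $\Lambda=\sum_jt_j\lambda_j\ge1$. The Hermite--Genocchi formula \cite{dB} states that $[\lambda_1,\dots,\lambda_n]g=\EE\,g^{(m)}(\Lambda)/m!$ for $g\in C^m$. It applies here because $m\le p-1$, and it gives
\[
\varphi(x)=\frac1A\,\EE\bigl[\Lambda\,Q_{1,p}(\Lambda x)\bigr],\qquad\varphi'(x)=-\frac pA\,\EE\bigl[\Lambda^2Q_{2,p-1}(\Lambda x)\bigr].
\]
We have $\EE\Lambda=A/n$, so $\varphi(0)=1$. Also $\varphi(1)=0$, since $\Lambda\ge1$. Moreover,
\[
\EE\Lambda^2=\frac{A^2+\sum_j\lambda_j^2}{n(n+1)}\le2(A/n)^2 .
\]
By the Cauchy--Schwarz inequality, $\EE\Lambda^{1/2}\le(A/n)^{1/2}$ and $\EE\Lambda^{3/2}\le\sqrt2\,(A/n)^{3/2}$. Minkowski's inequality and \eqref{eq:Q} now yield
\begin{align*}
\|\varphi\|&\le A^{-1}\,\EE\Lambda^{1/2}\,\|Q_{1,p}\|\le(pA)^{-1/2},\\
\|\varphi'\|&\le pA^{-1}\,\EE\Lambda^{3/2}\,\|Q_{2,p-1}\|\le(2pA)^{1/2}. \tag*{\qed}
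\end{align*}
\end{proof}

The choice $\xi_1,\dots,\xi_p$ gives $s\ge(p/(p+1))^2K\ge K/4$. So the first estimate of Lemma~\ref{lem:trace} is sharp up to a factor $16$, for all knot vectors.

\begin{corollary}\label{cor:layer}
Under Assumption~\ref{ass:knots}, for every $t\in[1,K]$ there is $\varphi\in S$ with $\varphi(0)=1$, $\varphi(1)=0$, $\|\varphi\|^2\le\gamma/t$ and $\|\varphi'\|^2\le2t$.
\end{corollary}

\begin{proof}
The polynomial $(1-x)^s$ satisfies \eqref{eq:layer} for $s=1,\dots,p$. Lemma~\ref{lem:layer} provides \eqref{eq:layer} for $s=p/\xi_M,\dots,p/\xi_1$, and for $s=p\sum_{j\le n}1/\xi_j$ with $n=1,\dots,p$. Together these values form a nondecreasing list. It starts at $1$, ends at a value of at least $K/4$, and has consecutive quotients of at most $\gamma$. The largest $s\le t$ in the list therefore satisfies $s\ge t/\gamma$. \qed
\end{proof}

The next theorem separates the trace on one face from the traces on all other faces. It takes the place of the face lemma of substructuring theory \cite[Ch.~4]{TW}. Its last step is a discrete form of the classical trace method of interpolation theory. The numbers $K_E$ of the different faces need not be comparable.

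\begin{theorem}\label{thm:face}
Let $\hat V=S_1\otimes\dots\otimes S_d$ satisfy Assumption~\ref{ass:knots}. For each face $E$ of $\hat\Omega$, let $K_E$ be the associated number \eqref{eq:K}. Fix a face $F$ and $\rho\ge0$, and put $L_F=1+\log K_F$. For every $u\in\hat V$ there is $z\in\hat V$ with
\[
\|\nabla z\|^2+\rho K_F\|z-u\|_F^2+\rho\sum_{E\ne F}K_E\|z\|_E^2\le CL_F(L_F+\rho)\,\|u\|_{H^1(\hat\Omega)}^2 .
\]
\end{theorem}

\begin{proof}
We may assume that $F=\{x_1=0\}$ and $\|u\|_{H^1}=1$. Put $y=(x_2,\dots,x_d)$, $T=S_2\otimes\dots\otimes S_d$, $g=u|_F$ and $I=\lfloor\log_2K_F\rfloor$. In this proof, $E=\{x_\iota=a\}$ with $\iota\ge2$ and $a\in\{0,1\}$ runs through the faces adjacent to $F$, and $E'$ is the common boundary of $E$ and $F$. If $2^i\le K_E$, then $\varphi_{E,i}\in S_\iota$ denotes the function of Corollary~\ref{cor:layer} for $t=2^i$, reflected if $a=1$. The functions $\varphi_{F,i}\in S_1$, $0\le i\le I$, are defined in the same way.

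\emph{Step 1: frequency truncation.}
In each $S_\iota$, $\iota\ge2$, choose an $L^2$-orthonormal basis that is orthogonal in $H^1$. Let $S_\iota^i$ be the span of its elements of $H^1$-norm at most $2^i$. For all $v\in H^1(0,1)$ and $a\in\{0,1\}$ we have $v(a)^2\le\|v\|^2+2\|v\|\|v'\|$. Hence
\begin{equation}\label{eq:bern}
\|v'\|\le2^i\|v\|,\qquad v(a)^2\le3\cdot2^i\|v\|^2\qquad\text{for }v\in S_\iota^i .
\end{equation}
The products $e_\nu$ of these basis functions form an orthonormal basis of $T$ that is orthogonal in $H^1(F)$. Let $\mu_\nu=\|e_\nu\|_{H^1(F)}\ge1$, and write $u=\sum_\nu u_\nu(x_1)e_\nu(y)$. Then
\[
\sum_\nu\mu_\nu u_\nu(0)^2\le2\sum_\nu\bigl(\|u_\nu'\|^2+\mu_\nu^2\|u_\nu\|^2\bigr)=2 .
\]
Define $g_i=\sum_{\mu_\nu\le2^i}u_\nu(0)e_\nu$, which belongs to $S_2^i\otimes\dots\otimes S_d^i$. Summing geometric series for each $\nu$, we find
\begin{equation}\label{eq:trunc}
\sum_{i\ge0}\bigl(2^i\|g-g_i\|^2+2^{-i}\|g_i\|_{H^1(F)}^2\bigr)\le4\sum_\nu\mu_\nu u_\nu(0)^2\le8 .
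\end{equation}
With $g_{-1}=0$, \eqref{eq:bern} gives $\|g_r-g_{r-1}\|_{E'}^2\le6\sum_{2^{r-1}<\mu_\nu\le2^r}\mu_\nu u_\nu(0)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:edge}
\|g_i\|_{E'}^2\le12(i+1).
\end{equation}

\emph{Step 2: cutting off at the boundary of $F$.}
Fix $i\le I$, and call $E$ \emph{active} if $2^i\le K_E$. For $v\in S_\iota$, let $R_\iota v$ be the sum of $v(a)\varphi_{E,i}$ over the active faces $E=\{x_\iota=a\}$. We let $R_\iota$ act on $T$ in the variable $x_\iota$, and we define
\[
\tilde g_i:=\prod_{\iota=2}^d(\mathrm{id}-R_\iota)\,g_i\in T,\qquad\text{so that}\qquad g_i-\tilde g_i=\sum_{\iota=2}^dR_\iota\prod_{2\le\iota'<\iota}(\mathrm{id}-R_{\iota'})\,g_i .
\]
Equip $H^1(0,1)$ with the norm $\|v\|_{(i)}^2=\|v\|^2+4^{-i}\|v'\|^2$. Corollary~\ref{cor:layer} gives
\[
\|R_\iota v\|_{(i)}^2\le C2^{-i}\bigl(v(0)^2+v(1)^2\bigr).
\]
By \eqref{eq:bern}, the operators $\mathrm{id}$ and $\mathrm{id}-R_\iota$ are therefore bounded by $C$ from $(S_\iota^i,\|\cdot\|)$ to $(H^1,\|\cdot\|_{(i)})$. The norm of a tensor product of Hilbert space operators is the product of the norms. Moreover, the tensor product of the norms $\|\cdot\|_{(i)}$ dominates $(\|\cdot\|^2+4^{-i}\|\nabla\cdot\|^2)^{1/2}$. With \eqref{eq:edge}, we obtain
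\begin{equation}\label{eq:cut}
\|g_i-\tilde g_i\|^2+4^{-i}\|\nabla(g_i-\tilde g_i)\|^2\le C2^{-i}\sum_E\|g_i\|_{E'}^2\le C2^{-i}(i+1).
\end{equation}

Each layer function vanishes at the opposite endpoint. Hence $\tilde g_i=0$ on $E'$ if $E$ is active. If $E=\{x_\iota=a\}$ is not active, then $\tilde g_i|_{E'}=\prod_{\iota'\ne\iota}(\mathrm{id}-R_{\iota'})(g_i|_{E'})$, and so $\|\tilde g_i\|_{E'}^2\le C(i+1)$. Therefore,
\[
\sum_{i=0}^I2^{-i}K_E\|\tilde g_i\|_{E'}^2\le C(I+1)\sum_{i:\,2^i>K_E}2^{-i}K_E\le C(I+1).
\]
We introduce the quadratic form $b(v)=\|v\|_{H^1(F)}^2+\rho\sum_EK_E\|v\|_{E'}^2$ on $T$. The last estimate, \eqref{eq:trunc} and \eqref{eq:cut} show that
\begin{gather}
\sum_{i=0}^I\bigl(2^i\|g-\tilde g_i\|^2+2^{-i}b(\tilde g_i)\bigr)\le CL_F(L_F+\rho),\label{eq:Kfun}\\
2^I\|g-\tilde g_I\|^2\le CL_F .\label{eq:last}
\end{gather}

\emph{Step 3: lifting.}
Let $(f_\nu)$ be an $L^2$-orthonormal basis of $T$ that diagonalizes $b$. Put $\beta_\nu=b(f_\nu)^{1/2}\ge1$ and $i(\nu)=\min\{I,\lfloor\log_2\beta_\nu\rfloor\}$. We expand $\tilde g_I=\sum_\nu c_\nu f_\nu$ and define
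\[
z(x_1,y):=\sum_\nu c_\nu\,\varphi_{F,i(\nu)}(x_1)\,f_\nu(y)\in\hat V .
\]
Then $z$ vanishes on the face opposite to $F$, and $z=\tilde g_I$ on $F$. Since $K_F<2^{I+1}$, \eqref{eq:last} gives $\rho K_F\|z-u\|_F^2\le C\rho L_F$. By Corollary~\ref{cor:layer},
\begin{align*}
\|\nabla z\|^2+\rho\sum_EK_E\|z\|_E^2&\le\|\partial_1z\|^2+\int_0^1b\bigl(z(x_1,\cdot)\bigr)\,dx_1\\
&\le C\sum_\nu c_\nu^2\bigl(2^{i(\nu)}+2^{-i(\nu)}\beta_\nu^2\bigr).
\end{align*}
The terms with $i(\nu)=I$ have $\beta_\nu\ge2^I$, so their sum is at most $2\cdot2^{-I}b(\tilde g_I)$. The terms with $i(\nu)=i<I$ have $2^i\le\beta_\nu<2^{i+1}$. The projection of $\tilde g_i$ onto the span of these $f_\nu$ has squared $L^2$-norm at most $4^{-i}b(\tilde g_i)$. Their sum is therefore at most
\[
5\cdot2^i\sum_{i(\nu)=i}c_\nu^2\le10\bigl(2^i\|\tilde g_I-\tilde g_i\|^2+2^{-i}b(\tilde g_i)\bigr).
\]
We use $\|\tilde g_I-\tilde g_i\|\le\|g-\tilde g_I\|+\|g-\tilde g_i\|$ and sum over $i$. The claim follows from \eqref{eq:Kfun} and \eqref{eq:last}. \qed
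\end{proof}

\begin{corollary}\label{cor:face}
Let $F\in\cI_k$ and $u\in V_k$, and let $\bar u$ be the average of $u$ over $F$. Then there is $z\in V_k$ with
\[
r_{k,F}(z)+\sigma_F\|z-(u-\bar u)\|_F^2\le CL(L+\rho)\,\alpha_k\|\nabla u\|^2 .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:face} to $\hat u=(u-\bar u)\circ G_k$. On the parameter face, $\bar u$ is an average with respect to a probability density that is bounded by $C$. So the Poincar\'e inequality gives $\|\hat u\|_{H^1}\le C\|\nabla\hat u\|$. Under $G_k$, squared $H^1$-seminorms scale like $H_k^{d-2}$ and squared $L^2$-norms on faces like $H_k^{d-1}$. Finally, $\sigma_E\le\rho\alpha_kK_{k,E}/H_k$ for all $E\in\cF_k$. \qed
\end{proof}

\section{Condition number bounds}\label{sec:cond}

\subsection{Upper bound}

\begin{theorem}\label{thm:main}
Let $d\ge2$, let Assumptions~\ref{ass:geo} and~\ref{ass:knots} hold, and let the scheme be admissible. Then
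\[
\frac1{6d}\,\cE(j)\le\langle\sM_R^{-1}j,j\rangle\le CL(L+\rho)\,\cE(j)\qquad\text{for all }j\in Y_0 .
\]
Consequently,
\[
\kappa(\sM_R^{-1}\sF)\le CL(L+\rho),
\]
where $C$ depends only on $d$, $C_G$ and $\gamma$. The bound remains valid if further primal variables are added.
\end{theorem}

\begin{proof}
For the first inequality, let $(z_k^F,z_\ell^F)$ be the minimizer in $m_F(j)$. Let $w\in W$ be the solution of $Bw=j$ with $w_k=\sum_{F\in\cI_k}z_k^F$. On an interface $F$,
\[
w_k-w_\ell=(z_k^F-z_\ell^F)+\sum_{E\in\cI_k\setminus\{F\}}z_k^E-\sum_{E\in\cI_\ell\setminus\{F\}}z_\ell^E .
\]
This sum has fewer than $4d$ terms. Hence
\begin{multline*}
\pi_F(w_k-w_\ell;j)\le4d\Bigl(\pi_F(z_k^F-z_\ell^F;j)\\
+\sum_{E\in\cI_k\setminus\{F\}}\sigma_F\|z_k^E\|_F^2+\sum_{E\in\cI_\ell\setminus\{F\}}\sigma_F\|z_\ell^E\|_F^2\Bigr).
\end{multline*}
Similarly, $\|\nabla w_k\|^2\le2d\sum_{E\in\cI_k}\|\nabla z_k^E\|^2$, and $\|w_k\|_F^2\le2d\sum_{E\in\cI_k}\|z_k^E\|_F^2$ on Dirichlet faces. We insert these estimates into \eqref{eq:D}. Every term that arises is a term of some $m_E(j)$, and it arises only once. Thus $D(w)\le4d\sum_Fm_F(j)$, and Lemma~\ref{lem:stab} gives $\cE(j)\le6d\sum_Fm_F(j)$.

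For the second inequality, let $w$ be the minimizer in $\cE(j)$ and fix $F\in\cI$. Bars denote averages over $F$. Put $b_k=w_k-w_{k,F}$ and $b_\ell=w_\ell-w_{\ell,F}$ on $F$. The primal constraints say that $\bar w_{k,F}=\bar w_\ell$ and $\bar w_{\ell,F}=\bar w_k$. Hence
\[
\bar b_k=\bar w_k-\bar w_\ell=-\bar b_\ell .
\]
Let $z_k$ and $z_\ell$ be the functions that Corollary~\ref{cor:face} associates with $w_k$ and $w_\ell$. Each of them is constructed within its own patch. On $F$, put $\varepsilon_k=z_k-(w_k-\bar w_k)$ and $\varepsilon_\ell=z_\ell-(w_\ell-\bar w_\ell)$. Since $j_{\ell,F}=w_\ell-w_{k,F}$ and $j_{k,F}=w_k-w_{\ell,F}$, we have
\begin{align*}
z_k-z_\ell+j_{\ell,F}&=\varepsilon_k-\varepsilon_\ell+(b_k-\bar b_k),\\
z_k-z_\ell-j_{k,F}&=\varepsilon_k-\varepsilon_\ell-(b_\ell-\bar b_\ell).
\end{align*}
Subtracting the average does not increase the $L^2(F)$-norm. Therefore,
\[
\pi_F(z_k-z_\ell;j)\le3\sigma_F\bigl(\|\varepsilon_k\|_F^2+\|\varepsilon_\ell\|_F^2\bigr)+3\sigma_{k,F}\|b_k\|_F^2+3\sigma_{\ell,F}\|b_\ell\|_F^2 .
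\]
Corollary~\ref{cor:face} now gives $m_F(j)\le CL(L+\rho)\bigl(D_k(w)+D_\ell(w)\bigr)$. Each patch has at most $2d$ interfaces, and $D(w)\le2\cE(j)$ by Lemma~\ref{lem:stab}. This proves the second inequality.

The bound on $\kappa$ follows from \eqref{eq:rayleigh}. Both inequalities persist on subspaces of $Y_0$. \qed
\end{proof}

\begin{corollary}\label{cor:main}
For the balanced scheme \eqref{eq:bal},
\[
\kappa(\sM_R^{-1}\sF)\le CL(L+\delta)\le C\delta\,\bigl(1+\log p+\log(H/h)\bigr)^2 .
\]
Here $C$ and the stability threshold $\delta_0$ depend only on $d$, $C_G$ and $\gamma$. In particular, they do not depend on the coefficients $\alpha_k$, the degrees, the knot multiplicities, the ratios of meshsizes between patches or directions, the number of patches, or the number of patches that meet at an edge or a vertex.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} remains valid if $r_{k,F}$ is replaced by an equivalent form, for example by its suitably scaled counterpart on $\hat\Omega$. That form is a Kronecker sum of univariate forms. As in the fast diagonalization method \cite{SaT}, its Schur complement on $F$ is diagonal in the product basis of the tangential Robin eigenfunctions. With this choice, the block $m_F$ involves only the unknowns on $F$, and the preconditioner needs no solves on the patches.
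\end{remark}

\subsection{Lower bounds}

Both lower bounds use the same configuration. Let $\Omega=(-1,1)^2\times(0,1)$ with coordinates $(x,y,t)$, and let $\Gamma_D=\partial\Omega$ and $\alpha=1$. The patches $\Omega_1,\dots,\Omega_4$ are the unit cubes above the four quadrants, in counterclockwise order. They are parametrized by $(|x|,|y|,t)$, with $H_k=1$. The interfaces $F_{12},F_{23},F_{34},F_{41}$ meet at the edge $x=y=0$. Patch $k$ carries, in every direction, the same splines of degree $p\ge3$ on a uniform grid of size $h_k$, with constant interior multiplicity. On interfaces we take $\sigma_{k,F}=\sigma_F/2$.

All test functions below contain the factor $\psi(t)=t(1-t)(1-2t)$ and vanish on $\partial\Omega$. So their vertex values, edge averages and face averages are zero. Both theorems therefore hold whether or not vertex values and edge averages are added to the primal variables. In this subsection, $c$ and $C$ are absolute constants.

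\begin{theorem}\label{thm:sharp}
Let all four patches carry the same spline space, with constant $K$ and meshsize $h$. Let $\sigma_F=\rho K$ on all faces, where $\rho\ge\delta_0$, and let $\omega_{k,F}=\frac12$ on interfaces. Then every symmetric positive definite preconditioner $\sM^{-1}$ that is block diagonal with respect to the interfaces satisfies
\[
\kappa(\sM^{-1}\sF)\ge cL(L+\rho).
\]
\end{theorem}

\begin{proof}
Let $j\in Y_0$, and let $j'$ agree with $j$ on $F_{12}$ and vanish on the other interfaces. Then $\langle\sM^{-1}j',j'\rangle\le\langle\sM^{-1}j,j\rangle$, so \eqref{eq:rayleigh} gives $\kappa\ge\cE(j')/\cE(j)$. We construct $j$ so that this quotient is large.

Let $J=\lfloor\log_2(p/h)\rfloor\ge1$. By \eqref{eq:K}, we have $2^J\le K\le4(p/h)^2$, and so $L\le C(J+1)$. For $0\le i\le J$ we define splines $\phi_i$ as follows. If $2^i\le p$, let $\phi_i(x)=(1-x)^{2^i}$. Otherwise let $\phi_i(x)=(1-x/\eta_i)_+^p$, where $\eta_i$ is a knot in $[p2^{-i},p2^{1-i}]$. Such a knot exists because $h\le p2^{-i}<1$. Each $\phi_i$ decreases from $1$ to $0$ and satisfies $|\phi_i'|\le2^i$ and $\int_0^1\phi_i\le2^{1-i}$. Hence
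\[
0\le(\phi_i',\phi_{i'}')\le2^{\min(i,i')},\qquad0\le(\phi_i,\phi_{i'})\le2^{1-\max(i,i')} .
\]
It follows that $w_1=\psi(t)\sum_{i=0}^J\phi_i(x)\phi_i(y)$ satisfies $\|\nabla w_1\|^2\le C(J+1)$. Let $w_{1,F}=w_1|_F$ on both interfaces of $\Omega_1$, and let all other components of $w$ vanish. For $j=Bw\in Y_0$ we get $\cE(j)\le\|\nabla w_1\|^2\le C(J+1)$.

We use coordinates $(r,t)$ on every interface, where $r$ is the distance from the central edge. On $F=F_{12}$ we have $j_{1,F}=-j_{2,F}=g$ with $g(r,t)=\psi(t)\sum_i\phi_i(r)$. By Lemma~\ref{lem:stab} and \eqref{eq:D}, there are $z_k\in V_k$ with
\[
2\cE(j')\ge\Theta:=\sum_{k=1}^4\|\nabla z_k\|^2+\rho K\sum_{k=1}^4\|\varepsilon_k\|^2 .
\]
Here $\varepsilon_1=z_1-z_2-g$ on $F_{12}$, and $\varepsilon_k=z_k-z_{k+1}$ on $F_{k,k+1}$ for $k=2,3,4$, with indices modulo $4$. Let $\Delta_k(r,t)$ be the counterclockwise increment of $z_k$ along the quarter circle of radius $r$ at height $t$. Going once around the edge, we find
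\[
g=\sum_k\Delta_k-\sum_k\varepsilon_k .
\]
At $r=0$ all $\Delta_k$ vanish. Lemma~\ref{lem:trace}, applied in the variable $r$, gives
\[
(J+1)^2\|\psi\|^2=\|g(0,\cdot)\|^2\le16K\sum_k\|\varepsilon_k\|^2\le16\,\Theta/\rho .
\]
For $r>0$ we have $\Delta_k^2\le\frac\pi2r^2\int|\nabla z_k|^2\,d\theta$, where $\theta$ is the polar angle. Since $\rho\ge1$, this implies
\[
\int_0^1\!\int_{1/K}^1\frac{g^2}r\,dr\,dt\le8\sum_k\Bigl(\frac\pi2\|\nabla z_k\|^2+K\|\varepsilon_k\|^2\Bigr)\le C\Theta .
\]
Let $0\le i\le J-2$. The interval $(2^{-i-2},2^{-i-1})$ lies in $(1/K,1)$, and on it $\phi_0,\dots,\phi_i$ are all at least $\frac12$. So the left-hand side is at least $c\sum_{i=0}^{J-2}(i+1)^2$. The two lower bounds for $\Theta$ together give $\Theta\ge c(J+1)^2(J+1+\rho)$. Dividing by $\cE(j)\le C(J+1)$ completes the proof. \qed
\end{proof}

We turn to the scaled Dirichlet preconditioner $\sM_{sD}^{-1}$ of \cite{HL,H}. For $\alpha=1$ it has the following description, cf.\ \cite{MDT}. Given $w\in\widetilde W$, subtract from every B-spline coefficient on an interface the arithmetic mean of all its copies, itself included. Then choose the remaining coefficients so as to minimize $a$, and call the result $Pw$. We have
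\[
\langle\sM_{sD}^{-1}Bw,Bw\rangle=a(Pw,Pw).
\]
A coefficient on the central edge has three copies, and every other interface coefficient has two.

\begin{theorem}\label{thm:dirichlet}
In the above configuration, with arbitrary meshsizes $h_k$, every admissible scheme satisfies
\[
\kappa(\sM_{sD}^{-1}\sF)\ge c\,\sigma_{F_{23}}\,h_2/p .
\]
For the classical scheme, this gives $\kappa\ge c\,\delta p\,(1+h_2/h_3)$, for every smoothness. For the balanced scheme with $C^0$ splines on matching grids, it gives $\kappa\ge c\,\delta p$.
\end{theorem}

\begin{proof}
Let $w_1=(1-x)(1-y)\psi(t)$ and $w_{1,F}=w_1|_F$ on both interfaces of $\Omega_1$, and let all other components vanish. These are polynomials, so $w\in\widetilde W$ for all grids, and $\cE(Bw)\le C$.

Consider the coefficients of patch $2$ on $F=F_{23}$. All their copies vanish, except for the copies that patch $1$ holds on the central edge. Those are the coefficients of $\psi$. All copies of the coefficients of patch $3$ vanish. Hence, on $F$,
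\[
(Pw)_2=(Pw)_{3,F}=-\tfrac13\,\psi(t)\,(1-|x|/h_2)_+^p,\qquad(Pw)_3=(Pw)_{2,F}=0 .
\]
By Lemma~\ref{lem:stab},
\[
a(Pw,Pw)\ge\frac{\sigma_{F_{23}}\,h_2\,\|\psi\|^2}{18\,(2p+1)} .
\]
So the largest value of \eqref{eq:rayleigh} is at least $c\,\sigma_{F_{23}}h_2/p$.

It remains to bound the smallest value from above. Let $F=F_{12}$ and $\chi=y(1-y)\psi(t)$. Take $w_{1,F}=w_{2,F}=-\chi$, with all other components zero. Then $j=Bw$ has $j_{1,F}=j_{2,F}=\chi$, and
\[
\cE(j)\ge\tfrac12\min_e\pi_F(e;j)=\tfrac12\sigma_F\|\chi\|_F^2 .
\]
Since $\chi$ vanishes on $\partial F$, the element $Pw$ has the traces $\chi/2$ and the copies $-\chi/2$ on $F$, and it is zero on the other interfaces. We compare it with the extension $(1-|x|)\chi/2$ into $\Omega_1$ and $\Omega_2$. This gives $a(Pw,Pw)\le C+\frac32\sigma_F\|\chi\|_F^2$. Since $\sigma_F\ge1$ by \eqref{eq:adm}, the quotient \eqref{eq:rayleigh} is at most $C$ for this $j$.

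Finally, $\sigma_{F_{23}}=\delta p^2(1/h_2+1/h_3)$ for the classical scheme. In the balanced case of the theorem, $\sigma_{F_{23}}=\delta K\ge\delta p^2/h_2$. \qed
\end{proof}

This is the three-dimensional counterpart of the dependence on the meshsizes that was found in \cite{ST2} for planar problems without vertex constraints. The two lower bounds explain why Corollary~\ref{cor:main} changes both the penalty and the preconditioner. By Theorem~\ref{thm:sharp}, no preconditioner that acts interface by interface can compensate for a penalty that is too large. By Theorem~\ref{thm:dirichlet}, the balanced penalty alone does not make the scaled Dirichlet preconditioner robust.

\section{Conclusion}\label{sec:concl}

With two face averages per interface and the face Robin preconditioner, dG-IETI-DP has a condition number of order at most $L(L+\rho)$ in every dimension, and this order is attained. For the balanced scheme, the bound is $C(1+\log p+\log(H/h))^2$, uniformly with respect to coefficient jumps, smoothness, mesh ratios and anisotropy of the grids. For the standard three-dimensional method, we have shown that no such bound holds.

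The analysis requires every interface to be a complete face of both adjacent patches, so T-junctions are not covered. Whether a preconditioner that couples the faces around an edge can remove the dependence on $\rho$, while keeping a small coarse space, remains open.

\end{document}
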